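\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Symplectic bundles and torsion characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Hom}{\mathrm{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ttheorem}{Theorem}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
Kahn proved that the fibre forms of a symplectic $T^2$-bundle over a surface extend to a closed form exactly when the characteristic class of the bundle is torsion. We prove this criterion over every compact base and for every fibre of Lefschetz type, including all symplectic tori and all K\"ahler manifolds. Without the Lefschetz hypothesis it fails, even for a $4$-dimensional fibre with trivial flux group. It follows that the flux homomorphism need not extend to a crossed homomorphism, which answers a question of McDuff. Finally, an affine torus bundle has an \emph{invariant} compatible symplectic form exactly when its class is torsion and its base is symplectic, but there are $T^2$-bundles with compatible symplectic forms whose bases are not even almost complex.
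\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(F,\sigma)$ be a closed, connected symplectic manifold of dimension $2n>0$. By a symplectic $F$-bundle we mean a smooth bundle $\xi:F\to E\overset{p}{\to}B$ over a connected manifold, with structure group $\Symp(F,\sigma)$. Each fibre $F_b$ then carries a symplectic form $\sigma_b$. We call a closed $2$-form $\beta$ on $E$ a \emph{closed extension} if
\begin{equation}\label{E:main}
\beta|F_b=\sigma_b\qquad\text{for every } b\in B,
\end{equation}
and a \emph{compatible symplectic form} if it is also non-degenerate. Thurston~\cite{Th} showed that a closed extension exists exactly when $[\sigma]$ extends to a real cohomology class of $E$, and that it can be made non-degenerate when $B$ is compact and symplectic. The condition always holds when $F$ is a surface other than the torus~\cite[Chapter~6]{MS}. For the torus, Kahn expressed it in terms of the class $c(\xi)$ that classifies the bundle.

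\begin{ttheorem}[Kahn~\cite{Ka}]
A symplectic $T^2$-bundle $\xi$ over a connected surface has a closed extension if and only if $c(\xi)$ is torsion.
\end{ttheorem}

For $T^2$-bundles over closed orientable surfaces, Geiges~\cite{Ge} and Walczak~\cite{Wa} also decided when $E$ has any symplectic form, and Kasuya and Noda~\cite{KN} listed the bundles. For other fibres, Kuribayashi~\cite{Ku} gave a criterion over simply-connected bases, when $F$ is a nilmanifold or is nilpotent and rationally splits off a torus. The general obstruction was studied by McDuff~\cite{Mc2} and by Gal and K\c edra~\cite{GK}. McDuff asked whether the flux homomorphism always extends to a crossed homomorphism, and showed that, for fibres with trivial flux group, this amounts to asking whether closed extensions always exist.

\subsection{The results}

Kahn's class has a counterpart for every fibre. Let $\HH$ be the local system on $B$ with stalks $H_1(F_b;\Z)$. Triangulate $B$ and choose a section $s$ over the $1$-skeleton. Over a $2$-cell $e$ the bundle is trivial, so $s|\partial e$ determines an element $z(e)\in H_1(F;\Z)$. The cochain $z$ is a cocycle, and its class
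\[
c(\xi)\in H^2(B;\HH)
\]
does not depend on the choices (see Lemma~\ref{L:trans}). We call it the \emph{characteristic class} of $\xi$ and write $c_\R(\xi)$ for its image in $H^2(B;\HH\otimes\R)$. It vanishes if $\xi$ has a section. For a torus it is the primary obstruction to a section, so for $T^2$ it is the class used in~\cite{Ka}.

Recall that $(F,\sigma)$ is of \emph{Lefschetz type} if multiplication by $[\sigma]^{n-1}$ is an isomorphism $H^1(F;\R)\to H^{2n-1}(F;\R)$. Surfaces and K\"ahler manifolds have this property. So does $T^{2n}$ with any symplectic form, because its cohomology is an exterior algebra. Here is our main result.

\begin{theorem}\label{T:main}
Let $\xi$ be a symplectic $F$-bundle over any connected manifold $B$, with $(F,\sigma)$ of Lefschetz type. The following are equivalent:
\begin{enumerate}
\item[(a)] $\xi$ has a closed extension;
\item[(b)] the fibre is non-zero in $H_{2n}(E;\R)$;
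\item[(c)] $c_\R(\xi)=0$.
\end{enumerate}
If $\pi_1(B)$ is finitely generated, they hold if and only if $c(\xi)$ is torsion. If they hold and $B$ is compact and symplectic, then $E$ has a compatible symplectic form.
\end{theorem}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold for every fibre, and the last sentence is Thurston's. Taking $F=T^2$ and $\dim B=2$ gives Kahn's theorem. Over $B=S^2$ the result reduces to the known relation between the flux of a loop and the homology class of its orbits~\cite{LMP,KKM}.

The next two consequences, like the other corollaries, are proved in \S\ref{S:Cor}.

\begin{Cor}\label{C:order}
For any symplectic $F$-bundle, $c(\xi)$ is annihilated by every Chern number of $F$. Hence, if $F$ is of Lefschetz type and has a non-zero Chern number, every symplectic $F$-bundle has a closed extension. If $B$ is a surface and $F$ is arbitrary, the image of $H^{2n}(E;\Z)\to H^{2n}(F;\Z)=\Z$ is $k\Z$, where $k$ is the order of $c(\xi)$, and $k=0$ if that order is infinite.
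\end{Cor}

For surface fibres the first statement is a relation known from Morita's work~\cite{Mo}. Related vanishing theorems for flux groups are in~\cite{KKM}.

\begin{Cor}\label{C:degenerate}
If $F$ is a torus, or if $(F,\sigma)$ is K\"ahler, the real Serre spectral sequence of $\xi$ degenerates at $E_2$ if and only if $c_\R(\xi)=0$.
\end{Cor}

One would like to drop the hypothesis on the fibre. McDuff's non-Hamiltonian circle action with fixed points~\cite{Mc1} already prevents this, but there the failure is caused by the flux group. We show that the criterion fails for every non-toral nilmanifold, and that it can fail when the flux group is zero.

\begin{theorem}\label{T:sharp}
Let $F$ be a nilmanifold other than a torus, with an invariant symplectic form $\sigma$. There is a closed orientable surface $\Sigma$ with the following properties.
\begin{enumerate}
\item[(a)] Some symplectic $F$-bundle over $\Sigma$ has a section but no closed extension.
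\item[(b)] The same is true with $F$ replaced by a small one-point symplectic blow-up $(\widetilde F,\widetilde\sigma)$. Moreover $\chi(\widetilde F)\neq0$, and the flux group of $(\widetilde F,\widetilde\sigma)$ is zero.
\end{enumerate}
For the Kodaira--Thurston manifold one may take $\Sigma=T^2$.
\end{theorem}

Among nilmanifolds, only tori are of Lefschetz type~\cite{BG}. So in this class the hypothesis of Theorem~\ref{T:main} is necessary as well as sufficient. Part (b) answers the question raised in~\cite[\S1.1]{Mc2}.

\begin{Cor}\label{C:flux}
In every even dimension $\geq4$ there is a closed symplectic manifold $M$ with trivial flux group for which
$\mathrm{Flux}:\Symp_0(M)\to H^1(M;\R)$ does not extend to a crossed homomorphism on $\Symp(M)$.
\end{Cor}

We turn to non-degeneracy, for torus fibres. Over a closed surface the only further condition is that the base be orientable, that is, symplectic. This suggests that in general a compatible symplectic form exists exactly when $c(\xi)$ is torsion and $B$ is symplectic. We prove this for invariant forms and disprove it in general.

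Call $\xi$ \emph{affine} if $F=\R^{2n}/\Z^{2n}$, the form $\sigma$ is constant, and the transition functions are affine symplectomorphisms. Every symplectic $T^2$-bundle is equivalent to an affine one~\cite[Appendix~A]{Ka}. A form on $E$ is \emph{invariant} if, in each affine chart, it is preserved by the translations of $F$.

\begin{theorem}\label{T:invariant}
Let $\xi$ be an affine torus bundle over a closed manifold $B$ of dimension $2m$.
\begin{enumerate}
\item[(a)] $E$ has an invariant compatible symplectic form if and only if $c(\xi)$ is torsion and $B$ is symplectic.
\item[(b)] If $E$ has any compatible symplectic form, then $c(\xi)$ is torsion and $u^m\neq0$ for some $u\in H^2(B;\R)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:base}
In every even dimension $\geq48$ there are a closed manifold $B$ whose tangent bundle is not stably complex and a principal $T^2$-bundle over $B$ that has a compatible symplectic form. In particular, this $B$ is not symplectic.
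\end{theorem}

\begin{Cor}\label{C:action}
There is a closed symplectic manifold with a smooth free $T^2$-action whose orbits are symplectic, but which preserves no almost complex structure, and hence no symplectic form.
\end{Cor}

Circle actions preserving no symplectic form were found in~\cite{HPT}. Those are detected by their fixed or isotropy sets, so they are not free.

\begin{remark}
The conditions in Theorem~\ref{T:invariant}(b) are not sufficient. A compatible symplectic form on $B\times T^2$ makes $B$ almost complex, by restricting the symplectic complement of the fibres to $B\times\{\mathrm{pt}\}$. This rules out $B=\C P^2\#\C P^2$. We do not characterize the bases over which non-invariant forms exist, and we do not claim that the number $48$ is optimal.
\end{remark}

Two examples show the contrast between Theorems~\ref{T:main} and~\ref{T:sharp}.

\begin{example}
For a principal $T^{2n}$-bundle over a compact manifold, $\HH$ is constant and $c(\xi)$ is, up to sign, the list of $2n$ Euler classes. Whichever constant form $\sigma$ is chosen, a closed extension exists exactly when all these classes are torsion.
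\end{example}

\begin{example}
Let $E$ be the circle bundle over $T^5$, with coordinates $x,y,w,s,t$, whose Euler class is $[dx\wedge dy-ds\wedge dt]$. It fibres over the $(s,t)$-torus with fibre the Kodaira--Thurston manifold. The fibre form is $dx\wedge\theta+dy\wedge dw$, where $\theta$ is a connection form. There is a section, because the Euler class vanishes on the graph $(x,y,w)=(s,t,0)$. A class extending $[\sigma]$ would integrate along the circles to a non-zero element of $H^1(T^5;\R)$ annihilated by the Euler class. No such element exists.
\end{example}

Theorem~\ref{T:main} is proved in \S\S\ref{S:duality}--\ref{S:proof}, Theorem~\ref{T:sharp} in \S\ref{S:sharp}, and Theorems~\ref{T:invariant} and~\ref{T:base} in \S\ref{S:nondeg}. The appendix supplies a classical fact about hypersurfaces.

\subsection{Thurston's criterion and the spectral sequence}

Put $a=[\sigma]$ and regard it as an element of $E_2^{0,2}$ in the real Serre spectral sequence of $\xi$. The following lemma is known~\cite{Th,LM,KM}. We include its proof to make clear that $B$ is unrestricted.

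\begin{lemma}\label{L:thurston}
$\xi$ has a closed extension if and only if $d_2a=0$.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose $d_2a=0$, and represent $d_3a$ by $x\in E_2^{3,0}=H^3(B;\R)$. Since $a^{n+1}=0$, we have $(n+1)a^nx=0$ in $E_3^{3,2n}$. No differential enters the top row, so $E_3^{3,2n}\subseteq E_2^{3,2n}$. Multiplication by $a^n$ is an isomorphism $E_2^{3,0}\to E_2^{3,2n}$. Thus $x=0$, and $a$ is the restriction of the class of a closed form $\tau$ on $E$.

Choose a locally finite cover of $B$ by contractible trivializing sets $U_j$, with a partition of unity $\rho_j$. On $U_j\times F$ write $\sigma-\tau=d\lambda_j$. Then $\tau+\sum_j d\big((\rho_j\circ p)\lambda_j\big)$ satisfies~\eqref{E:main}.
\end{proof}

\section{The main theorem in terms of Poincar\'e duality}\label{S:duality}

Kahn computes $d_2a$ from Huebschmann's description of $d_2$ by group extensions, and finds the Poincar\'e dual of $c(\xi)$. Our point is that such a formula holds for every fibre and base, provided that $a$ is replaced by the top class.

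Let $\mu\in H^{2n}(F;\Z)$ be the orientation class. It is invariant under the structure group, so it lies in $E_2^{0,2n}$ of the integral spectral sequence. Poincar\'e duality $D:H^{2n-1}(F;\Z)\to H_1(F;\Z)$ is also invariant, so it induces an isomorphism
\[
D_\sharp:E_2^{2,2n-1}\to H^2(B;\HH).
\]

\begin{theorem}\label{T:equation}
For every symplectic $F$-bundle, $D_\sharp(d_2\mu)=\pm c(\xi)$.
\end{theorem}

The proof is in the next section. To apply the formula we need one more observation.

\begin{lemma}\label{L:torsion}
If $\pi_1(B)$ is finitely generated, then $c_\R(\xi)=0$ if and only if $c(\xi)$ is torsion.
\end{lemma}

\begin{proof}
A torsion class vanishes over $\R$. For the converse, replace $B$ by a homotopy equivalent CW complex with finite $1$-skeleton. Let $z$ be a cellular cocycle representing $c(\xi)$, and suppose that $z\otimes1=\delta y$ over $\R$. Applying a $\Q$-linear retraction $\R\to\Q$, we may take $y$ rational. There are only finitely many $1$-cells, so $ky$ comes from an integral cochain $y'$ for some $k>0$. The values of $kz-\delta y'$ lie in the torsion subgroup of $H_1(F;\Z)$, which is finite. Hence a non-zero multiple of $z$ is a coboundary.
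\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $\beta$ is a closed extension, then $\int_F\beta^n\neq0$, so (a) implies (b). If (b) holds, the real class $\mu$ extends to $E$. Then $d_2\mu=0$ over $\R$, and Theorem~\ref{T:equation} gives (c).

Now put $v=\int_F\sigma^n$, so that $a^n=v\mu$, and define
\[
\psi:H^1(F;\R)\to H_1(F;\R),\qquad \psi(h)=\frac{n}{v}\,D(a^{n-1}h).
\]
This is a map of local systems. Since $d_2(a^n)=na^{n-1}d_2a$, Theorem~\ref{T:equation} yields
\begin{equation}\label{E:psi}
\psi_\sharp(d_2a)=\pm c_\R(\xi).
\end{equation}
The Lefschetz hypothesis says that $\psi$ is an isomorphism, and then so is $\psi_\sharp$. Thus (c) implies $d_2a=0$, and Lemma~\ref{L:thurston} gives (a).

The statement about torsion is Lemma~\ref{L:torsion}. If $B$ is compact with symplectic form $\omega_B$, then $\beta+Cp^*\omega_B$ is non-degenerate for large $C$, by Thurston's argument.
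\end{proof}

\section{Proof of Theorem~\ref{T:equation}}\label{S:proof}

We use two Serre spectral sequences of $\xi$: the integral one $E_r(\Z)$, and the one $E_r(\HH)$ with coefficients in $p^*\HH$. The idea is to write $c(\xi)$ as a differential in the second and to compare the two by cup product.

\subsection{The class $c(\xi)$ as a differential}

Since $H^1(F;A)=\Hom(H_1(F;\Z),A)$ for every abelian group $A$, the identity of $\HH$ defines an element
\[
\iota\in E_2^{0,1}(\HH)=H^0(B;\Hom(\HH,\HH)).
\]
The next lemma is a form of the classical description of a primary obstruction as a transgression.

\begin{lemma}\label{L:trans}
$d_2\iota=\pm c(\xi)$ in $E_2^{2,0}(\HH)=H^2(B;\HH)$, with a sign that depends only on conventions.
\end{lemma}

\begin{proof}
Let $E^k$ be the part of $E$ over the $k$-skeleton, and let $s$ and $z$ be as in the definition of $c(\xi)$. Over the $1$-skeleton, $\iota$ extends to a class $\iota'\in H^1(E^1;p^*\HH)$. Subtracting $p^*s^*\iota'$, we may assume that $s^*\iota'=0$. The class $d_2\iota$ is represented by
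\[
\delta\iota'\in H^2(E^2,E^1;p^*\HH)=C^2(B;\HH).
\]
Trivialize $\xi$ over a $2$-cell $e$. The value of $\delta\iota'$ on $e$ is the value of $\iota'$ on the loop $\partial e\times\{x\}$, for any $x\in F$. In $\partial e\times F$, the loop $s|\partial e$ is homologous to $\partial e\times\{x\}+z(e)$. Now $\iota'$ vanishes on $s|\partial e$ and is the identity on $H_1(F;\Z)$. Hence $\delta\iota'(e)=-z(e)$.
\end{proof}

\subsection{The proof of Theorem~\ref{T:equation}}

Cup product gives pairings $E_r(\Z)\otimes E_r(\HH)\to E_r(\HH)$ that satisfy the Leibniz rule. The product $\mu\cdot\iota$ lies in $E_2^{0,2n+1}(\HH)$, which is zero. Therefore
\begin{equation}\label{E:leibniz}
(d_2\mu)\cdot\iota+\mu\cdot d_2\iota=0\qquad\text{in } E_2^{2,2n}(\HH).
\end{equation}
Evaluation on $[F]$ identifies this group with $H^2(B;\HH)$, and the second term with $d_2\iota$. The first term is, up to sign, the image of $d_2\mu$ under the coefficient homomorphism
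\[
H^{2n-1}(F;\Z)\to H_1(F;\Z),\qquad
x\mapsto\langle x\cup\iota,[F]\rangle=\pm\iota(x\cap[F])=\pm Dx.
\]
So~\eqref{E:leibniz} says that $D_\sharp(d_2\mu)=\pm d_2\iota$. Lemma~\ref{L:trans} completes the proof. \hfill$\square$

\section{Fibres that are not of Lefschetz type}\label{S:sharp}

By~\eqref{E:psi}, the characteristic class cannot detect an obstruction that takes its values in $\ker\psi$. We now produce such obstructions.

The \emph{flux} of a smooth loop $\phi_t$ in $\Symp(F,\sigma)$, based at the identity, is the element of $H^1(F;\R)$ whose value on a loop $\ell$ is the $\sigma$-area of the torus $(t,s)\mapsto\phi_t(\ell(s))$. These elements form the \emph{flux group}.

\begin{prop}\label{P:clutch}
Suppose that $\phi_t$ has non-zero flux and that its orbit $t\mapsto\phi_t(x_0)$ is a product of $g$ commutators in $\pi_1(F,x_0)$. Then some symplectic $F$-bundle over the closed orientable surface $\Sigma$ of genus $g$ has a section but no closed extension.
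\end{prop}

\begin{proof}
Write $\Sigma=\Sigma_0\cup\Delta$, with $\Delta$ a disc. Glue $\Delta\times F$ to $\Sigma_0\times F$ along the boundary by $(t,x)\mapsto(t,\phi_t(x))$. The constant section $x_0$ over $\Delta$ becomes the orbit of $x_0$ over $\partial\Sigma_0$. By hypothesis this loop extends to a map $\Sigma_0\to F$, so there is a section.

Suppose that $\beta$ is a closed extension, and let $\ell$ be a loop in $F$. The torus $\partial\Delta\times\ell$ bounds in $\Delta\times F$, so $\beta$ has integral zero over it. On $\Sigma_0\times F$ we have
\[
[\beta]=1\times a+\sum_i h_i\times k_i,\qquad h_i\in H^1(\Sigma_0;\R),\quad k_i\in H^1(F;\R).
\]
Each $h_i$ vanishes on $\partial\Sigma_0$, and so pulls back to zero on our torus. The integral is therefore, up to sign, the flux evaluated on $\ell$. So the flux is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(a)]
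Write $F=\Lambda\backslash G$, where $G$ is a simply-connected, non-abelian nilpotent Lie group and $\sigma$ is left-invariant. Choose $\gamma\neq1$ in the last non-trivial term of the lower central series of $\Lambda$. Then $\gamma$ is a product of commutators in $\Lambda$. It is central in $\Lambda$, hence in $G$, so $\gamma=\exp Z$ with $Z$ central in the Lie algebra.

Translation by $\exp tZ$ is a loop of symplectomorphisms of $F$ whose orbit represents $\gamma$. Its flux is the class of $\sigma(Z,\cdot)$. This closed $1$-form has no zeros, so it is not exact. Now apply Proposition~\ref{P:clutch}. For the Kodaira--Thurston manifold, $\gamma$ can be chosen to be a single commutator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(b)]
Let $E\to\Sigma$ be the bundle just constructed, and let $s$ be a smooth section. Note that $n\geq2$. Reduce the structure group of the vertical tangent bundle $\nu$ along $s$ to $U(n)$. By Darboux's theorem with parameters, a disc bundle in $\nu$ embeds fibrewise symplectically onto a neighbourhood of $s(\Sigma)$.

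The local model of the symplectic blow-up is $U(n)$-invariant~\cite[Chapter~7]{MS}. We can therefore blow up all the fibres by the same small amount, inside this neighbourhood. The result is a smooth bundle $\widetilde E\to\Sigma$ with a smooth family of symplectic forms on its fibres. Their cohomology class is locally constant, so by Moser's theorem this is a symplectic $\widetilde F$-bundle. It has a section, since the exceptional divisors form a $\C P^{n-1}$-bundle over a surface.

Let $U$ be the complement of the neighbourhood. It lies in both $E$ and $\widetilde E$, and the two families of fibre forms agree on it. Since $s(\Sigma)$ has codimension at least $4$, the restrictions
\[
H^2(E;\R)\to H^2(U;\R),\qquad H^2(F_b;\R)\to H^2(F_b\cap U;\R)
\]
are isomorphisms. A class on $\widetilde E$ extending $[\widetilde\sigma]$ would thus restrict to a class on $U$ that comes from a class on $E$ extending $[\sigma]$. By part (a) and Lemma~\ref{L:thurston}, there is none.

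It remains to compute the flux group. Let $\pi:\widetilde F\to F$ be the blow-down map. An invariant frame shows that $c_1(F)=0$ and $\chi(F)=0$. Hence $\chi(\widetilde F)=n-1\neq0$, and $c_1(\widetilde F)$ is $-(n-1)$ times the class dual to the exceptional divisor. In particular,
\begin{equation}\label{E:class}
[\widetilde\sigma]=\pi^*[\sigma]+\lambda\,c_1(\widetilde F)\qquad\text{for some }\lambda\in\R.
\end{equation}
Let $\phi_t$ be a loop in $\Symp(\widetilde F,\widetilde\sigma)$, let $\ell$ be a loop in $\widetilde F$, and put $T(t,s)=\phi_t(\ell(s))$. The derivatives $d\phi_t$ identify the pullback of $T\widetilde F$ by $T$ with a symplectic vector bundle pulled back from the $s$-circle. So $T^*c_1(\widetilde F)=0$.

By Gottlieb's theorem~\cite{Go}, the orbits of a loop of self-maps, based at the identity, of a finite connected complex with non-zero Euler characteristic are null-homotopic. Thus $\pi T$ kills the $t$-circle in $\pi_1$. As $F$ is aspherical, $\pi T$ factors up to homotopy through the $s$-circle, and $T^*\pi^*[\sigma]=0$. By~\eqref{E:class}, the flux of $\phi_t$ vanishes.
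\end{proof}

\section{Non-degeneracy over a base of higher dimension}\label{S:nondeg}

\subsection{Invariant forms}

Let $\xi$ be affine. A change of affine chart conjugates translations by an automorphism of the torus, which preserves Haar measure. Averaging over translations therefore defines a projection $A$ from all forms on $E$ to invariant forms. It commutes with $d$ and with multiplication by functions on $B$, and it takes closed extensions to closed extensions.

Over any open subset of a chart, $A$ is an average over a connected compact group, so it induces the identity on cohomology. Thus $\ker A$ defines a bounded complex of fine sheaves on $B$ with exact stalks. Its complex of global sections is then exact, and $[A\beta]=[\beta]$ for every closed form $\beta$.

The next lemma is familiar for torus actions with symplectic orbits; compare~\cite{Pe}.

\begin{lemma}\label{L:split}
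Every invariant closed extension can be written $\beta=\tau+p^*\omega$, where $\omega$ is a closed form on $B$, and $\tau$ is an invariant closed extension whose kernel is complementary to the fibres.
\end{lemma}

\begin{proof}
Let $\tau$ be the $2$-form that agrees with $\beta$ on the fibres and has as kernel their $\beta$-orthogonal complement. In a chart, let $v_1,\dots,v_{2n}$ be a basis of translation fields and put $\sigma_{ij}=\sigma(v_i,v_j)$. Define $1$-forms $\theta^j$ by $\beta(v_i,\cdot)=\sum_j\sigma_{ij}\theta^j$. They are invariant, and they are closed by Cartan's formula. Since $\tau=\frac12\sum\sigma_{ij}\theta^i\wedge\theta^j$, the form $\tau$ is invariant and closed. Finally, $\beta-\tau$ is closed and annihilates vertical vectors, so it is pulled back from $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:invariant}]
For $\tau$ as in the lemma we have $\tau^{n+1}=0$. For any $2$-form $\omega$ on $B$, therefore,
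\begin{equation}\label{E:volume}
(\tau+p^*\omega)^{n+m}=\binom{n+m}{n}\,\tau^n\wedge p^*\omega^m .
\end{equation}
So $\tau+p^*\omega$ is non-degenerate exactly when $\omega$ is. With Theorem~\ref{T:main} and Lemma~\ref{L:split}, this proves necessity in (a). Conversely, if $c(\xi)$ is torsion, Theorem~\ref{T:main} gives a closed extension. Average it, form $\tau$, and add the pullback of any symplectic form on $B$.

For (b), let $\Omega$ be a compatible symplectic form. Then $c(\xi)$ is torsion by Theorem~\ref{T:main}. Write $A\Omega=\tau+p^*\omega$. Since $[A\Omega]=[\Omega]$, equation~\eqref{E:volume} gives $[\omega]^m\neq0$.
\end{proof}

\subsection{A torus bundle that kills a $KO$-class}

To prove Theorem~\ref{T:base} we construct $B$ as a bundle over a symplectic manifold $X$. It will be twisted enough to have no complex structure on its stable tangent bundle, yet it will become a product when pulled back to a torus bundle over $X$. The homotopy theory needed is in Lemma~\ref{L:klein}.

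Let $K$ be the Klein bottle, with a cell structure having a single $2$-cell, and let $q_1:K\to S^2$ collapse the $1$-skeleton. This map pulls the generator back to the non-zero element $e\in H^2(K;\Z)=\Z/2$. Let $S\to K$ be the principal circle bundle with Euler class $e$. Put
\[
Q=K\times K,\qquad P=S\times S,\qquad q=q_1\wedge q_1:Q\to S^4 .
\]
The projection $\varpi:P\to Q$ is a principal $T^2$-bundle. Let $\kappa:Q\times S^{20}\to S^4\wedge S^{20}=S^{24}$ be the map $q\wedge\mathrm{id}$.

Barratt and Mahowald~\cite{BM} proved that, for $k>4$, every stable real vector bundle over $S^{4k}$ is represented by a bundle of rank $2k+1$. We may therefore choose a bundle $V$ of rank $20$ over $S^{24}$ that represents a generator of $\widetilde{KO}(S^{24})=\Z$.

\begin{lemma}\label{L:klein}
\begin{enumerate}
\item[(a)] The map $q\varpi:P\to S^4$ is stably null-homotopic.
\item[(b)] The bundle $\kappa^*V$ is not stably complex.
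\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi_s^*$ for stable cohomotopy and $\eta$ for the stable Hopf element.

(a) Let $x\in\pi^2_s(S)$ be the class of the composite $S\to K\to S^2$. We must show that the external product $x\times x$ is zero. The manifold $S$ is closed, non-orientable and $3$-dimensional. Give it a cell structure with a single $3$-cell, and let $y\in\pi_s^3(S)$ be the class of the collapse onto that cell. By Hopf's theorem, $\pi^3_s(S)=H^3(S;\Z)=\Z/2$, so $2y=0$.

Since $e$ pulls back to zero in $S$, Hopf's theorem also shows that $x$ vanishes on the $2$-skeleton. Hence $x=0$ or $x=\eta y$. Now use Toda's relation $\eta^2\in\langle2,\eta,2\rangle$~\cite[Corollary~3.7]{To}. As $2y=0$, it gives
\[
\eta^2y\in\langle2,\eta,2\rangle\, y=\pm2\,\langle\eta,2,y\rangle .
\]
So $\eta^2y=2w$ for some $w\in\pi^1_s(S)$, and
\[
\eta y\times\eta y=\pm(\eta^2y)\times y=\pm\,w\times2y=0 .
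\]

(b) By Bott's exact sequence, multiplication by $\eta$ kills the image of realification $K\to KO$. So it suffices to show that
\[
\eta\cdot\kappa^*([V]-20)\neq0\qquad\text{in } KO^{-1}(Q\times S^{20}).
\]
This element lies in the direct summand $\widetilde{KO}{}^{-1}(\Sigma^{20}Q_+)\cong KO^3(Q)$. There it is the image under $q^*$ of the generator of $\widetilde{KO}{}^3(S^4)=\Z/2$.

In the Atiyah--Hirzebruch spectral sequence of $Q$, it is represented by the non-zero element of $E_2^{4,-1}=H^4(Q;\Z/2)$. Since $KO^1(\mathrm{pt})=KO^2(\mathrm{pt})=0$, the only differential that can hit it is $d_2:H^2(Q;\Z)\to H^4(Q;\Z/2)$. This differential is reduction mod $2$ followed by $Sq^2$~\cite{Fu}, that is, by the cup square.

Let $h$ generate $H^1(K;\Z)=\Z$. It is pulled back from a circle, so $h^2=0$. By the K\"unneth theorem, $H^2(Q;\Z)$ is generated by $e\times1$, $1\times e$ and $h\times h$. All three have square zero. So $d_2=0$, and our element is non-zero.
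\end{proof}

\subsection{The proof of Theorem~\ref{T:base}}

We proceed in four steps.

\medskip
\noindent Step (a): \emph{the auxiliary manifolds.}
Let $X_1$ be the quotient of $\big(\C/(\Z+i\Z)\big)^2$ by the free involution $(z,w)\mapsto(z+\frac12,-w)$. It is a closed K\"ahler surface. The points with real coordinates form a Klein bottle, and taking real parts retracts $X_1$ onto it. Thus $X=X_1\times X_1$ is a closed K\"ahler manifold of real dimension $8$ with a retraction $r:X\to Q$.

Let $E_X\to X$ be the principal $T^2$-bundle $r^*P$. Its characteristic class is annihilated by $2$. By Theorem~\ref{T:main}, it has a compatible symplectic form $\Omega_X$.

Put $M=S^{20}\times S^{20}$. By Proposition~\ref{P:hyper} there is a closed symplectic manifold $(N,\omega_N)$ of dimension $40$ with $N\cong N_0\#M$.

\medskip
\noindent Step (b): \emph{the base.}
Let $j:S^{20}\to S^{20}$ be a degree-one map that sends a closed disc $D$ to the basepoint. Define
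\[
f:X\times S^{20}\to S^{24},\qquad f(x,w)=q(r(x))\wedge j(w).
\]
The bundle $W=f^*V$ is trivialized over $X\times D$. Give it a smooth structure and a metric compatible with this trivialization, shrinking $D$ if necessary. The unit sphere bundle $Z=S(W\oplus\R)$ over $X\times S^{20}$ then contains the product $X\times D\times S^{20}$.

Choose a closed $40$-disc $\Delta$ in the interior of $D\times S^{20}$ that misses $D\times\{(0,1)\}$, where $(0,1)\in S^{20}\subset\R^{20}\oplus\R$. We also use this disc to form the connected sum $N_0\#M$. Let $N_0'$ be the corresponding complement of an open disc in $N_0$, and set
\[
B=\big(Z\smallsetminus(X\times\operatorname{int}\Delta)\big)\ \cup_{X\times\partial\Delta}\ \big(X\times N_0'\big).
\]
This is a closed, connected $48$-manifold that fibres over $X$.

\medskip
\noindent Step (c): \emph{$TB$ is not stably complex.}
The section $(0,1)$ of $Z$ misses $X\times\Delta$. It therefore embeds $Y=Q\times S^{20}$ in $B$, and
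\[
TB|Y\cong TX|Q\oplus TS^{20}\oplus W|Y .
\]
The first summand is complex and the second is stably trivial. The third is isomorphic to $\kappa^*V$, because $r|Q$ is the identity. By Lemma~\ref{L:klein}(b), $TB$ is not stably complex.

\medskip
\noindent Step (d): \emph{the symplectic form.}
Let $E=E_X\times_XB$. It is a principal $T^2$-bundle over $B$, and it is also the pullback of $B\to X$ to $E_X$.

The pullback of $f$ to $E_X\times S^{20}$ factors through the map $\Sigma^{20}P_+\to S^{24}$ induced by $q\varpi$. That map is stably null by Lemma~\ref{L:klein}(a). Its domain has dimension $26$, so it is null-homotopic by Freudenthal's theorem. Hence the pullback of $f$ is null-homotopic relative to $E_X\times D$.

It follows that the pullback of $W$ has a trivialization extending the given one over $E_X\times D$. We may take it smooth and isometric, and equal to the given one over a slightly smaller disc whose product with $S^{20}$ still contains $\Delta$. It identifies the pullback of $Z$ with $E_X\times M$, by the identity near $E_X\times\Delta$. Extending by the identity on $E_X\times N_0'$, we obtain a diffeomorphism
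\[
(\mathrm{pr},\varphi):E\to E_X\times N ,
\]
where $\mathrm{pr}:E\to E_X$ is the natural projection.

For every $\varepsilon>0$, the form
\[
\Omega_\varepsilon=\mathrm{pr}^*\Omega_X+\varepsilon\,\varphi^*\omega_N
\]
is symplectic. Since $\mathrm{pr}$ is $T^2$-equivariant, the first term restricts to $\sigma_b$ on each fibre of $E\to B$. By compactness, for small $\varepsilon$ the form $\Omega_\varepsilon$ restricts to a positive area form on each fibre.

These areas are all equal, by Stokes' theorem. Rescale $\Omega_\varepsilon$ so that they equal the area of $\sigma$. Apply Moser's argument, with parameter $b$, to the linear paths between the two area forms on the fibres. It gives a fibre-preserving diffeomorphism of $E$ that pulls the rescaled form back to a symplectic form satisfying~\eqref{E:main}.

\medskip
This proves the theorem in dimension $48$. For higher dimensions, multiply $B$ and $E$ by copies of $S^2$. The new base contains $B$ with trivial normal bundle, so its tangent bundle is again not stably complex. \hfill$\square$

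\section{Proofs of the corollaries}\label{S:Cor}

\begin{proof}[Proof of Corollary~\ref{C:order}]
If $k$ is a Chern number of $F$, the corresponding monomial in the Chern classes of the vertical tangent bundle restricts to $k\mu$. Thus $k\,d_2\mu=0$, and $k\,c(\xi)=0$ by Theorem~\ref{T:equation}. The second statement now follows from Theorem~\ref{T:main}. When $B$ is a surface, $d_2$ is the only possible differential. So $k\mu$ extends to $E$ exactly when $k\,d_2\mu=0$, that is, when $k\,c(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:degenerate}]
If the spectral sequence degenerates, then $d_2a=0$, and $c_\R(\xi)=0$ by~\eqref{E:psi}. Conversely, if $c_\R(\xi)=0$, Theorem~\ref{T:main} gives a class in $H^2(E;\R)$ that restricts to $a$. For the fibres in question, multiplication by $a^k$ is an isomorphism $H^{n-k}(F;\R)\to H^{n+k}(F;\R)$ for every $k\geq 0$. By the Blanchard--Deligne theorem~\cite{De}, the existence of a class on $E$ with this property on the fibres forces degeneration at $E_2$.
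\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:flux}]
McDuff~\cite[\S1.3]{Mc2} proved that every symplectic $M$-bundle has a closed extension if and only if the flux group of $M$ vanishes and Flux extends to a crossed homomorphism $\Symp(M)\to H^1(M;\R)$. Let $F$ be the product of the Kodaira--Thurston manifold with $T^{2n-4}$, and let $M=\widetilde F$. By Theorem~\ref{T:sharp}(b), the flux group of $M$ vanishes, but some symplectic $M$-bundle has no closed extension. So Flux does not extend.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:action}]
Take the total space $E$ of Theorem~\ref{T:base} with its principal action. An invariant almost complex structure would descend to a complex structure on $TE/T^2\cong TB\oplus\R^2$, which is impossible. An invariant symplectic form, together with an invariant metric, would determine an invariant almost complex structure.
\end{proof}

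\appendix

\section{A hypersurface with a handle}

Kulkarni and Wood~\cite{KW} studied in general how products of spheres split off projective hypersurfaces. We need only the following case, which has a short proof.

\begin{prop}\label{P:hyper}
Some non-singular hypersurface $N\subset\C P^{21}$ is diffeomorphic to a connected sum $N_0\#(S^{20}\times S^{20})$.
\end{prop}

\begin{proof}
Let $g=z_1^2+\dots+z_{19}^2+z_{20}^3+z_{21}^7$, and let $L$ be the intersection of $\{g=1\}$ with a large closed ball in $\C^{21}$. This Milnor fibre is a $19$-connected, parallelizable $40$-manifold. By Brieskorn's calculations~\cite{Br}, its boundary is a homotopy sphere, $H_{20}(L;\Z)$ has rank $12$, and its signature is $\pm8$. The intersection form is thus even, unimodular and indefinite, so it contains a hyperbolic plane.

By the Hurewicz theorem and the Whitney trick, a standard basis of this plane is represented by two embedded $20$-spheres that meet transversally in one point. Their normal bundles are stably trivial and have Euler number zero. As $20$ is even, they are trivial. A neighbourhood of the two spheres is therefore diffeomorphic to the complement of an open disc in $S^{20}\times S^{20}$.

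Finally, a small generic perturbation of $g-1$ among polynomials of degree $7$ defines a non-singular hypersurface $N\subset\C P^{21}$. By transversality, $N$ still contains a diffeomorphic copy of $L$.
\end{proof}

\end{document}
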